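# All limits of the extremal point process of a symmetric kernel, and a sharp Poisson criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiny and Kleemann gave two sufficient conditions for Poisson convergence of the values of a symmetric function of $m$ iid high-dimensional vectors. We drop both conditions and determine all possible limits, for every $m$. We give necessary and sufficient conditions for a Poisson limit, and matching upper and lower bounds for the approximation error. The main tool extends Kallenberg's representation of exchangeable symmetric point processes from the plane to every dimension.

## 1. Introduction

### Setting

Fix $m\ge2$ and $-\infty\le v<w\le\infty$. For each $n$, let $X_1,X_2,\dots$ be iid in a measurable space $\mathbb X$, for example $\mathbb R^n$. The space and the law may depend on $n$. Let $g_n:\mathbb X^m\to(v,w)$ be measurable and symmetric, and let $p=p_n\to\infty$.

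Write $[p]=\{1,\dots,p\}$, and identify finite sets of reals with increasing tuples. For an $m$-set $e$ of indices, put $X_e=(X_i)_{i\in e}$ and $T_e=g_n(X_e)$. Define
$$M_n=\sum_{e\subset[p],\,|e|=m}\delta_{(e/p,\,T_e)},\qquad W_n(x)=\#\{e\subset[p]:T_e>x\}.$$
The sets counted by $W_n(x)$ are the *exceedances* of $x$. Convergence in distribution, written $\Rightarrow$, refers to the vague topology on $[0,1]^m\times(v,w]$. Including $w$ ensures that this convergence controls the maximum.

Let $\mu$ be a measure on $(v,w)$ with finite tails $\mu(x)=\mu((x,w))$. A *level* is a continuity point of this tail function. Let $\Pi_\mu$ be the Poisson process with intensity $m!\,\mathrm{Leb}\otimes\mu$ on $\{0<t_1<\dots<t_m\le1\}\times(v,w)$.

For a symmetric set $B\subset\mathbb X^m$ and $1\le l<m$, define the degree
$$d_l^B(y)=p^{m-l}\,\mathbb P\big((y,X_{l+1},\dots,X_m)\in B\big),\qquad y\in\mathbb X^l.$$
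Inside expectations, $d_l^B$ is evaluated at $X_{[l]}$. Writing $\mathbb P(B)=\mathbb P(X_{[m]}\in B)$, we have, for $|e\cap e'|=l$,
$$p^l\,\mathbb E d_l^B=p^m\mathbb P(B),\qquad p^l\,\mathbb E(d_l^B)^2=p^{2m-l}\,\mathbb P(X_e\in B,\,X_{e'}\in B).\tag{1}$$
With $d_l=d_l^{\{g_n>x\}}$, put
$$\lambda_n(x)=\mathbb EW_n(x),\qquad r_n(x)=\sum_{l=1}^{m-1}p^l\,\mathbb Ed_l^2,\qquad \Delta_n(x)=\sum_{l=1}^{m-1}p^l\,\mathbb E\min(d_l,d_l^2).$$

### Previous results

Heiny and Kleemann [8, Theorem 2.1] prove $M_n\Rightarrow\Pi_\mu$ under two conditions, which by (1) read
$$\text{(A1)}\quad\lambda_n(x)\to\mu(x),\qquad\qquad\text{(A2)}\quad r_n(x)\to0.$$
We understand both as holding at every level. Such conditions go back to Silverman and Brown [13] and Barbour and Eagleson [3].

Decreusefond, Schulte and Thäle [6, Theorem 3.1] bound the Kantorovich–Rubinstein distance between the process of values above $x$ and a Poisson process by $C_m(r_n+\lambda_n^2/p)$. Related bounds are in [12].

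For sparse Bernoulli quadratic forms with bounded mean, Bhattacharya, Mukherjee and Mukherjee [4] describe the scalar limits up to closure and characterize Poisson convergence by truncated moments. Heiny, Jiang, Pham and Qi [7] find the threshold for the Gumbel law in a Gaussian field indexed by pairs.

Kallenberg [9; 10, Theorem 9.24] represents jointly exchangeable random measures on $\mathbb R_+^2$. His theorem underlies graphex limits of sparse graphs [5, 14]. I know of no corresponding representation or classification for $m\ge3$.

### New results

Let $O_n(x)$ be the event that two distinct exceedances of $x$ in $[p]$ intersect.

**Theorem 1 (Poisson criterion).** With no further assumptions, the following are equivalent.

- **(a)** $M_n\Rightarrow\Pi_\mu$.
- **(b)** $W_n(x)\Rightarrow\mathrm{Poisson}(\mu(x))$ at every level.
- **(c)** $\mathbb P(\max_{e\subset[p]}T_e\le x)\to \exp(-\mu(x))$ and $\mathbb P(O_n(x))\to0$ at every level.
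- **(d)** There are symmetric kernels $\tilde g_n$ satisfying (A1) and (A2) such that $\mathbb P(\tilde g_n(X_e)=T_e\text{ for all }e\subset[p])\to1$.

Let $M_n^x$ be the part of $M_n$ above $x$, and let $\Pi_n^x$ be a Poisson process with the same mean measure.

**Theorem 2 (sharp error).** For each $\Lambda>0$ there are $c,C>0$, depending only on $m$ and $\Lambda$, such that whenever $p\ge m$ and $\lambda_n(x)\le\Lambda$,
$$c\,\Delta_n(x)-\frac Cp\ \le\ \mathbb P(W_n(x)=0)-\exp(-\lambda_n(x))\ \le\ d_{TV}(M_n^x,\Pi_n^x)\ \le\ C\Big(\Delta_n(x)+\frac1p\Big).$$
Consequently, under (A1), the following are equivalent:

- $M_n\Rightarrow\Pi_\mu$;
- $\mathbb P(\max_{e\subset[p]}T_e\le x)\to\exp(-\mu(x))$ at every level;
- $\Delta_n(x)\to0$ at every level.

These results strictly weaken (A1) and (A2). Take $m=2$ and a kernel satisfying both. Give each observation an independent flag of probability $p^{-a}$, and reset the kernel to $w_n\uparrow w$ whenever an argument is flagged. For $a>1$ the Poisson limit is unchanged. For $a=5/2$ we have $r_n\to\infty$ but $\Delta_n\to0$. For $a=3/2$ even $\lambda_n\to\infty$.

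To describe all limits, we construct a random countable family of labelled finite subsets of $\mathbb R_+=(0,\infty)$, called *cells*.

**The cascade.** At stage $0$, the only cell is $\emptyset$, with a uniform $[0,1]$ label $\theta_\emptyset$. Stage $k=1,\dots,m$ creates cells of size $k$ in two ways, using fresh independent randomness.

- *Unions.* Each $k$-set $e$ that is a union of earlier cells becomes a cell, with a uniform $[0,1]$ label $\theta_e$.
- *Births.* For each earlier cell $F$, take a Poisson process of points $(H,\theta)$ with Lebesgue intensity, where $H$ is a $(k-|F|)$-subset of $\mathbb R_+$ and $\theta\ge0$. Each point creates the cell $F\cup H$, with label $\theta$ and *parent* $F$. The elements of $H$ are *born* in this cell.

Almost surely no element is born twice. Put $\theta_G=\infty$ when $G$ is not a cell. For $e=\{t_1<\dots<t_k\}$, write
$$\theta[e]=(\theta_{\{t_i:\,i\in I\}})_{I\subset[k]}.$$
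A function of this array is *symmetric* if it is invariant under permutations of $[k]$.

A *rule* is a symmetric Borel function $f:[0,\infty]^{2^{[m]}}\to[v,w]$ that ignores the coordinate $\emptyset$. Define
$$M^f=\sum_{\text{cells }e\subset(0,1],\ |e|=m}\mathbf 1\{f(\theta[e])>v\}\,\delta_{(e,\,f(\theta[e]))}.$$
The rule is *admissible* if $M^f$ almost surely has finitely many points above each $x>v$.

**Theorem 3 (all limits).**

1. If $(W_n(x))_n$ is tight for every $x>v$, then every subsequence has a further subsequence along which $M_n\Rightarrow M^f$ for some admissible $f$. In particular, every limit of $M_n$ has this form.
2. Given an admissible $f$, any $p_n\to\infty$, and any atomless laws for the observations, there are kernels $g_n$ with $M_n\Rightarrow M^f$.

The processes $\Pi_\mu$ arise from rules that use only cells with parent $\emptyset$. For $m=2$, the three kinds of cells are the graphon edges, stars and isolated edges of a graphex, and Theorem 3 is essentially a consequence of Kallenberg's theorem. For $m=3$ one can, for example, keep the cells obtained by three successive one-point births with labels at most $1$. Their number is the size of the third generation of a Poisson Galton–Watson process.

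### Tools and credit

Besides standard measure theory and point process theory, we use two published results.

**Chen–Stein bound** [1, Theorem 2]. Let $(I_a)$ be finitely many indicators, with neighbourhoods $N_a\ni a$ such that $I_a$ is independent of $(I_b)_{b\notin N_a}$. The total variation distance between $(I_a)$ and independent Poisson variables with the same means is at most $4(b_1+b_2)$, where
$$b_1=\sum_a\sum_{b\in N_a}\mathbb EI_a\,\mathbb EI_b,\qquad b_2=\sum_a\sum_{b\in N_a\setminus\{a\}}\mathbb E[I_aI_b].$$

**Mecke's characterization** [11, Theorem 4.1]. If $\nu$ is $\sigma$-finite and
$$\mathbb E\sum_{z\in\eta}h(z,\eta-\delta_z)=\int\mathbb Eh(z,\eta)\,\nu(dz)$$
for all measurable $h\ge0$, then $\eta$ is Poisson with intensity $\nu$.

Conditioning on an auxiliary infinite index set, as in Section 3, is adapted from proofs of the Aldous–Hoover theorem [2, 10]. Sampling from a frozen realization, as in Section 4, is a standard device of graph limit theory; compare [5]. Degree truncation is also used in [4].

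## 2. Proof of Theorem 2

Suppress $n$ and $x$, and put $A=\{g_n>x\}$ and $\pi=\mathbb P(A)$. Constants depend only on $m$ and $\Lambda$. By (1), $\Delta\le mp^m\pi\le C$, so we may assume that $p$ is large. The middle inequality is immediate.

### Upper bound

Let $B$ consist of the tuples in $A$ all of whose $l$-subtuples satisfy $d_l\le1$, for every $1\le l<m$. Then
$$p^m\mathbb P(A\setminus B)\le\sum_l\binom ml p^l\,\mathbb E[d_l;\,d_l>1]\le C\Delta.$$
Also $d_l^B\le d_l\mathbf 1\{d_l\le1\}$, so $\sum_lp^l\,\mathbb E(d_l^B)^2\le\Delta$.

Take a finite Borel partition $(J_j)$ of $(x,w)$. Apply the Chen–Stein bound to $I_{e,j}=\mathbf 1\{X_e\in B,\ T_e\in J_j\}$, where $(e,j)$ and $(e',j')$ are neighbours if $e\cap e'\ne\emptyset$. We get $b_1\le m^2\lambda^2/p$ and, by (1), $b_2\le C\Delta$.

These bounds do not depend on the partition. Taking refining partitions that generate the Borel sets, we obtain the same bound for the marked process of exceedances in $B$. Restoring the contribution of $A\setminus B$ to this process and to its Poisson counterpart costs at most $2\binom pm\mathbb P(A\setminus B)\le C\Delta$.

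### Lower bound

**Step 1: a recursion.** Let $u_k$ be the probability that $[k]$ contains no exceedance. For $m\le k\le p$, let $s_k$ be the probability that $[m]$ is an exceedance, $[k]\setminus[m]$ contains none, and $[k]$ contains another.

If $W^{(k)}$ counts the exceedances in $[k]$, then, with $0/0=0$,
$$u_{k-1}-u_k=\sum_{e\subset[k],\ k\in e}\mathbb E\,\frac{\mathbf 1\{X_e\in A,\ W^{(k-1)}=0\}}{W^{(k)}}.$$
The integrand vanishes unless $e$ is an exceedance and $[k]\setminus e$ contains none. This event has probability $\pi u_{k-m}$. If $[k]$ also contains another exceedance, the integrand is at most $1/2$. Hence
$$u_{k-1}-u_k\le\binom{k-1}{m-1}\Big(\pi u_{k-m}-\frac{s_k}2\Big).$$

Put $a_k=\binom{k-1}{m-1}\pi$. Then $a_k\le m\Lambda/p$ and $\sum_{k=m}^pa_k=\lambda$. Since $u_{j-1}-u_j\le m\Lambda/p$ for all $j\le p$, we have $u_{k-m}\le u_{k-1}+C/p$. Using $1-a\ge\exp(-a)-a^2/2$, we obtain
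$$u_k\ge\exp(-a_k)\,u_{k-1}-\frac{Ca_k}p+\frac12\binom{k-1}{m-1}s_k.$$
Iterating from $u_{m-1}=1$ gives
$$u_p-\exp(-\lambda)\ge\frac{\exp(-\Lambda)}2\sum_{k=m}^p\binom{k-1}{m-1}s_k-\frac Cp.\tag{2}$$
In particular, $u_p\ge2\epsilon$ for large $p$, where $\epsilon=\exp(-\Lambda)/4$.

For $y\in\mathbb X^m$, let
$$q(y)=\mathbb P\big((y_I,X_H)\in A\text{ for some }\emptyset\ne I\subsetneq[m],\ H\subset[p],\ |H|=m-|I|\big).\tag{3}$$
Redefine $B=\{y\in A:q(y)\le\epsilon\}$, and fix $k\in[p/3,p/2]$.

**Step 2: tuples outside $B$.** Fix $y\in A\setminus B$, and let $K=\lceil2\Lambda/\epsilon\rceil$. By Markov's inequality, with probability at least $\epsilon/2$ the sample contains a set $H$ as in (3) and has at most $K$ exceedances. Since $|H|<m$, we can then choose an index outside $H$ from each exceedance. Let $H'$ be the set of chosen indices.

For large $p$, an independent uniform $(k-m)$-subset of $[p]$ contains $H$ and avoids $H'$ with probability at least $4^{-m-K}$. In that case the subsample contains no exceedance, but it forms one together with part of $y$. The subsample is itself an iid sample of size $k-m$. Integrating over $y$ therefore gives
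$$s_k\ge c\,\mathbb P(A\setminus B).\tag{4}$$

**Step 3: tuples in $B$.** Fix $1\le l<m$. For each $m$-set $e\subset[k]$ with $e\cap[m]=[l]$, consider the event that $X_{[m]},X_e\in B$ and that $e$ is the only exceedance in $[l]\cup([k]\setminus[m])$. These events are disjoint, and each implies the event defining $s_k$.

Condition on the observations in $[m]\cup e$, with $X_{[m]},X_e\in B$. The remaining observations in $[k]$ contain no exceedance with probability at least $u_p\ge2\epsilon$. They form one with part of $X_e$ with probability at most $q(X_e)\le\epsilon$. So by (1),
$$p^ms_k\ge\epsilon\binom{k-m}{m-l}p^{2l-m}\,\mathbb E(d_l^B)^2\ge c\,p^l\,\mathbb E(d_l^B)^2.\tag{5}$$

**Step 4: conclusion.** Since $d_l=d_l^B+d_l^{A\setminus B}$, considering which summand is larger gives
$$\min(d_l,d_l^2)\le4(d_l^B)^2+2d_l^{A\setminus B}.$$
By (1), (4) and (5), $\Delta\le Cp^ms_k$ for all $k\in[p/3,p/2]$. The sum of $\binom{k-1}{m-1}$ over these $k$ is at least $cp^m$. Thus (2) proves the lower bound.

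Under (A1), the mean measure of $\Pi_n^x$ converges weakly, at each level, to that of the part of $\Pi_\mu$ above $x$. The stated equivalences follow. ∎

## 3. Exchangeable point processes in every dimension

Let $S$ be a standard Borel space with Borel sets $S_j\uparrow S$, and let $\partial\notin S$. A *configuration of rank at most $m$* on $\mathbb T\subset\mathbb R$ assigns a mark $\xi_e\in S\cup\{\partial\}$ to each $e\subset\mathbb T$ with $|e|\le m$, including $\emptyset$. We require that, for each $j$, only finitely many $e\subset(-j,j]$ have $\xi_e\in S_j$.

Sets with $\xi_e\ne\partial$ are *edges*, and their elements are *vertices*. Viewed as point measures, configurations form a standard Borel space, and their edges can be enumerated measurably. Write $\xi-e$ for $\xi$ with the mark of $e$ reset to $\partial$.

A *swap* interchanges two dyadic intervals $(a2^{-j},(a+1)2^{-j}]$ of equal length by translation. A random configuration is *exchangeable* if swaps preserve its law. It is *dissociated* if its restrictions to $(0,L]$ and $(L,2L]$ are independent for every integer $L$.

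**Theorem 4.** Let $m\ge0$. Every exchangeable configuration of rank at most $m$ on $\mathbb R_+$ has the law of
$$\xi_e=\begin{cases}f_{|e|}(\theta[e])&\text{if $e$ is a cell},\\ \partial&\text{otherwise},\end{cases}$$
for some symmetric Borel functions $f_0,\dots,f_m$ with values in $S\cup\{\partial\}$. If the configuration is dissociated, these functions can be chosen to ignore $\theta_\emptyset$.

For the proof, let $m\ge1$ and extend $\xi$ to an exchangeable configuration on $\mathbb R$. This can be done by transporting it through a bijection between the unit intervals of $\mathbb R_+$ and those of $\mathbb R$. Put $\mathbb R_-=(-\infty,0]$.

### 3.1 Palm measures

Let $\Omega_k$ be the space of configurations on $\mathbb R$ together with $k$ extra points $*_1,\dots,*_k$, called *stars*. Swaps fix the stars. For a tuple $\mathbf t$ of $k$ distinct vertices of $\xi$, let $\xi^{\mathbf t}\in\Omega_k$ be obtained by renaming each $t_i$ as $*_i$.

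**Lemma 5.** There is a swap-invariant s-finite measure $P_k$ on $\Omega_k$ such that, for measurable $h\ge0$,
$$\mathbb E\sum_{\mathbf t}h(\mathbf t,\xi^{\mathbf t})=\iint h(\mathbf t,\omega)\,P_k(d\omega)\,d\mathbf t.\tag{6}$$

*Proof.* Let $J=(-L,L]$ with $L$ an integer. Permute the dyadic intervals of length $2^{-i}$ in $J$ uniformly at random. This preserves the law of $\xi$. As $i\to\infty$, the images of finitely many distinct points of $J$ converge in law to independent uniform points.

The law of a configuration is determined by the Laplace functionals of functions that are continuous in the positions and supported on bounded positions and on marks in some $S_j$. Each such functional involves finitely many edges. Passing to the limit shows that moving all vertices in $J$ to independent uniform positions in $J$ preserves the law of $\xi$.

After this move, the renamed configuration does not depend on the new positions of the $k$ renamed vertices. So the measure on the left of (6), restricted to $\mathbf t\in J^k$, is the product of Lebesgue measure and a measure $P_k$. It is s-finite by measurable enumeration. Evaluating on $(0,1]^k$ shows that $P_k$ does not depend on $L$. Choosing $J$ to contain both swapped intervals shows swap invariance. ∎

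Let $\mathcal G_L$ be the $\sigma$-field generated by the restriction of $\omega$ to $(-L,0]$ and the stars. Let $\mathcal G$ be generated by its restriction $\omega^-$ to $\mathbb R_-$ and the stars.

Let $D_{L,N}\in\mathcal G_L$ be the following event: in the restriction to $(-L,0]$ and the stars, the edges with marks in $S_L$ number at most $N$ and cover all stars. Applying (6) with $\mathbf t\in(-L,0]^k$ gives
$$L^kP_k(D_{L,N})\le(mN)^k.\tag{7}$$
For any $j$, the union $D=\bigcup_{L\ge j,\,N\ge1}D_{L,N}$ is the event that every star lies in an edge of $\omega^-$.

**Lemma 6.** Let $\alpha,\beta$ be swap-invariant measures on $\Omega_k$, both finite on $D_0\in\mathcal G_L$. Let $\kappa\ge0$ be $\mathcal G$-measurable. If $\beta=\kappa\alpha$ on the $\mathcal G$-measurable subsets of $D_0$, then the same holds on all measurable subsets of $D_0$.

*Proof.* All integrals are over $D_0$. Let $|h|\le1$ depend only on the restriction to $(-R,R]$ and the stars. Given $\epsilon>0$, enlarge the integer $R\ge L$ until some $\mathcal G_R$-measurable $\kappa'$ satisfies $\int|\kappa-\kappa'|\,d\alpha<\epsilon$.

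Let $\sigma$ interchange $(0,R]$ and $(-2R,-R]$. It preserves $D_0$ and $\kappa'$, and $h\circ\sigma$ is $\mathcal G$-measurable. Therefore
$$\int h\,d\beta=\int h\circ\sigma\,d\beta=\int(h\circ\sigma)\kappa\,d\alpha,\qquad\int(h\circ\sigma)\kappa'\,d\alpha=\int h\kappa'\,d\alpha.$$
Hence $|\int h\,d\beta-\int h\kappa\,d\alpha|\le2\epsilon$. Let $\epsilon\to0$ and apply the monotone class theorem. ∎

### 3.2 Lowering the rank

For $G\subset\mathbb R_+$ with $|G|<m$, let
$$Y_G=(\xi_{G\cup H})_{H\subset\mathbb R_-,\ |H|\le m-|G|}.$$
This is a configuration on $\mathbb R_-$. We regard it as a mark, with the edgeless configuration in the role of $\partial$. As the $j$-th localizing set of marks, take the configurations having an edge in $(-j,0]$ with mark in $S_j$.

Then $Y$ is an exchangeable configuration of rank at most $m-1$ on $\mathbb R_+$. It records all of $\xi$ except the edges of size $m$ inside $\mathbb R_+$, which we call *top edges*.

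Call a set *closed* if it is a union of edges of $Y$; the empty set is closed. Let $c(e)$ be the largest closed subset of $e$. Define $Y[F]$ in the same way as $\theta[F]$, using the subsets of size less than $m$.

**Lemma 7.** Almost surely, for every top edge $e$, the vertices in $e\setminus c(e)$ lie in no other edge of $\xi$.

*Proof.* Fix a finite union $I\subset\mathbb R_+$ of dyadic intervals. Enumerate the subsets $G_1,G_2,\dots$ of edges of $\xi|_I$, measurably in $\xi|_I$. For $J\subset I^c$, let $A_i(J)$ be the event that $G_i$ exists and $G_i\cup H$ is an edge for some $H\subset J$.

If $J$ is a finite union of dyadic intervals, swaps fixing $I$ pointwise move it into $\mathbb R_-$. Thus $\mathbb P(A_i(J))\le\mathbb P(A_i(\mathbb R_-))$. Letting $J\uparrow I^c$ shows that $A_i(I^c)=A_i(\mathbb R_-)$ almost surely. This holds simultaneously for all $i$ and $I$.

Now suppose that another edge $e'$ meets $e$, and put $G=e\cap e'$. Then $|G|<m$. Choose $I\supset e$ with $e'\cap I=G$. By the previous paragraph, $G\cup H$ is an edge for some $H\subset\mathbb R_-$. So $G$ is an edge of $Y$, and $G\subset c(e)$. ∎

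Let $Z$ be the collection of marks of the closed $m$-sets, and put
$$\eta=\sum_{\text{top edges }e\text{ not closed}}\delta_{(c(e),\ e\setminus c(e),\ \xi_e)}.$$
The triple $(Y,Z,\eta)$ determines $\xi$.

**Proposition 8.** There are symmetric kernels $\kappa_0,\dots,\kappa_{m-1}$ into $S$, finite on each $S_j$, and a symmetric probability kernel $\kappa_m$ into $S\cup\{\partial\}$, with the following properties.

1. Given $Y$, the marks of the closed $m$-sets $e$ are independent, with laws $\kappa_m(Y[e],\cdot)$.
2. Given $(Y,Z)$, the process $\eta$ is Poisson with intensity
$$\sum_{F\text{ closed},\ |F|<m}\delta_F\otimes dH\otimes\kappa_{|F|}(Y[F],dz),$$
where $dH$ is Lebesgue measure on the $(m-|F|)$-subsets of $\mathbb R_+$.

*Proof.* Fix $0\le k\le m$, and let $e_*=\{*_1,\dots,*_m\}$. Restrict $P_m$ to the configurations in which $*_{k+1},\dots,*_m$ lie in no edge other than $e_*$. Let $\beta_k$ be the image of this restriction under
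$$\omega\mapsto(\omega_{e_*},\ \omega-e_*)\in(S\cup\{\partial\})\times\Omega_k.$$
It is swap-invariant. For $k<m$ its first coordinate lies in $S$, because $*_m$ is a vertex $P_m$-almost everywhere.

For $k<m$, let $\mathcal T_k$ be the set of top edges with $|c(e)|=k$. Let $\mathcal T_m$ be the set of all closed $m$-sets. Lemmas 5 and 7 give
$$\mathbb E\sum_{e\in\mathcal T_k}h(c(e),e\setminus c(e),\xi_e,\xi-e)=\iiint\mathbf 1_D(\omega)\,h(F,H,z,\omega^F)\,\beta_k(dz,d\omega)\,dH\,dF.\tag{8}$$
Here $F$ and $H$ range over the $k$-subsets and $(m-k)$-subsets of $\mathbb R_+$, and $\omega^F$ is obtained by placing the stars at the points of $F$ in increasing order.

To check (8), note that $\omega\in D$ says exactly that $F$ is closed. For a top edge $e=F\cup H$, Lemma 7 shows that $c(e)=F$ if and only if $F$ is closed and the vertices of $H$ lie in no other edge. Note also that $\omega^-$ encodes exactly $Y[F]$.

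Put $\alpha_k=P_k$ for $k<m$, and let $\alpha_m$ be the second marginal of $\beta_m$. By (7), for $L\ge j$,
$$\beta_k(S_j\times D_{L,N})\le P_m(D_{L,N+1})<\infty,\qquad\alpha_m(D_{L,N})\le P_m(D_{L,N+1}).$$

On the $\mathcal G$-measurable subsets of $D$, the second marginal of $\beta_k$ is absolutely continuous with respect to $\alpha_k$. For $k=m$ this is trivial. For $k<m$, suppose that such a subset $D'$ is $P_k$-null. By (6), almost surely no closed $k$-set $F$ has $Y[F]\in D'$. Deleting a top edge does not change $Y$, so (8) gives $\beta_k(S\times D')=0$.

The Radon–Nikodym theorem and disintegration now provide kernels, finite as required, with
$$\beta_k(dz,d\omega)=\kappa_k(\omega^-,dz)\,\alpha_k(d\omega)\tag{9}$$
on the $\mathcal G$-measurable subsets of $D$. Both measures are invariant under permutations of the $k$ stars, so averaging makes $\kappa_k$ symmetric. Apply Lemma 6 on each $D_{L,N}$ with $L\ge j$ to the measure $\beta_k(U\times\cdot)$, where $U\subset S_j$, or $U$ is arbitrary if $k=m$. It follows that (9) holds on all measurable subsets of $D$.

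For $k=m$, equations (8) and (9) give
$$\mathbb E\sum_{e\in\mathcal T_m}h(e,\xi_e,\xi-e)=\mathbb E\sum_{e\in\mathcal T_m}\int h(e,z,\xi-e)\,\kappa_m(Y[e],dz).$$
Enumerate $\mathcal T_m$ measurably in $Y$, and let $h$ select its $i$-th member. The conditional law of this member's mark, given $Y$ and all other marks, is then $\kappa_m(Y[e],\cdot)$. This proves assertion 1.

For $k<m$, equations (8), (9) and (6) give
$$\mathbb E\sum_{e\in\mathcal T_k}h(c(e),e\setminus c(e),\xi_e,\xi-e)=\mathbb E\sum_{F\text{ closed},\,|F|=k}\iint h(F,H,z,\xi)\,\kappa_k(Y[F],dz)\,dH.$$
Sum over $k<m$. Deleting $e$ removes one point of $\eta$ and leaves $(Y,Z)$ unchanged. We may therefore multiply $h$ by any nonnegative function of $(Y,Z)$ and disintegrate. Conditionally on $(Y,Z)$, the result is Mecke's equation for the stated intensity, which is $\sigma$-finite. This proves assertion 2. ∎

### 3.3 Proof of Theorem 4

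Identify $S$ with a Borel subset of $[0,\infty)$ so that $S_j\setminus S_{j-1}\subset[j-1,j)$, where $S_0=\emptyset$. For a measure $\kappa$ finite on each $S_j$, put
$$\phi(\kappa,\theta)=\inf\{z:\kappa(S\cap[0,z])>\theta\},$$
replacing values outside $S$ by $\partial$. The map $\phi$ is jointly measurable, and $\phi(\kappa,\cdot)$ sends Lebesgue measure on $[0,\infty)$ to $\kappa$ on $S$. If $\kappa$ is a probability measure on $S\cup\{\partial\}$ and $\theta$ is uniform on $[0,1]$, then $\phi(\kappa,\theta)$ has law $\kappa$. This proves the case $m=0$.

Let $m\ge1$. By induction, realize $Y$ from stages $0,\dots,m-1$ of the cascade. For $|G|<m$, recover $\xi_G$ as the mark of $\emptyset$ in $Y_G$. Edges of $Y$ are cells, so every closed set of size at most $m$ is a cell.

For a cell $e$ of size $m$, let $F$ be the union of its proper subcells. Thus $F=e$ for a union cell, and $F$ is the parent for a birth cell. Put
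$$\xi_e=\phi\big(\kappa_{|F|}(Y[F],\cdot),\ \theta_e\big)$$
if $F$ is closed, and $\xi_e=\partial$ otherwise. This is a symmetric Borel function of $\theta[e]$. By the Poisson mapping theorem, the top edges have the conditional law given in Proposition 8. This completes the induction.

Finally, suppose that $\xi$ is dissociated. Given $\theta_\emptyset$, its restrictions to $(0,L]$ and $(L,2L]$ are iid up to translation. Let $h$ be a bounded function of the first, and $h'$ the corresponding function of the second. Then
$$\operatorname{Var}\mathbb E[h\mid\theta_\emptyset]=\operatorname{Cov}(h,h')=0.$$
Using a countable determining class, the conditional law of $\xi$ given $\theta_\emptyset$ is almost surely its unconditional law. Fix a value of $\theta_\emptyset$ for which this holds. ∎

## 4. Proof of Theorem 3

We use a covering fact. For fixed $L\ge1$ and $r$, and large $p$, there are boundedly many $p$-subsets of $[\lfloor Lp\rfloor]$ such that every set of at most $r$ indices lies in one of them. Indeed, split the indices into blocks of length $\lfloor p/r\rfloor$, take unions of $r$ blocks, and pad them to size $p$.

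### Part 1

Let $\widehat M_n$ be defined like $M_n$, but with $e$ ranging over all $m$-subsets of $\mathbb N$. By the covering fact, its counts on $[0,L]^m\times(x,w]$ are tight. Pass to a subsequence with $\widehat M_n\Rightarrow\xi$.

Take $L$ and $x$ such that $\xi$ almost surely does not charge the boundary of this set. This excludes only countably many values of each. List, in uniformly random order, the indices that occur in exceedances of $x$ within $[\lfloor Lp\rfloor]$. Replacing each index by its place in the list gives a finite marked hypergraph $\mathcal H_n$. Given $\mathcal H_n$, the list is a uniform sample without replacement, by exchangeability of the observations.

The size of $\mathcal H_n$ is tight, and its marks lie in the compact interval $[x,w]$. So $\mathcal H_n$ converges in law along a further subsequence, and the rescaled list converges jointly to independent uniform points. Therefore the restriction of $\xi$ to $[0,L]^m\times(x,w]$ is a finite marked hypergraph whose vertices have independent uniform positions in $[0,L]$.

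Letting $L\uparrow\infty$ and $x\downarrow v$, we see that $\xi$ is an exchangeable configuration with marks in $(v,w]$, localized by sets $(x_j,w]$ with $x_j\downarrow v$. It almost surely has no vertex at any given position. Independence of the restrictions to $(0,L]$ and $(L,2L]$ therefore passes to the limit. Theorem 4, with $v$ in the role of $\partial$, gives $M_n\Rightarrow M^f$ for an admissible $f$.

The same hypergraph argument with $L=1$ shows that, along this subsequence and for all but countably many $x$,
$$\mathbb P(O_n(x))\to\mathbb P(\text{two distinct cells of $M^f$ with values above $x$ intersect}).\tag{10}$$

### Part 2

By construction, the law of the cascade is invariant under permutations of intervals of equal length. The cells inside a set are generated using only cells inside that set. Hence, apart from $\theta_\emptyset$, restrictions to disjoint sets are independent.

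Apply $f$ to all cells of size $m$ in $\mathbb R_+$, obtaining $\xi$. Each $m$-set lies in a union of $m$ grid intervals of length $1/m$. So admissibility implies that $\xi$ has finitely many points above each $x>v$ in every bounded region.

Choose $v_n\downarrow v$ and $w_n\uparrow w$ in $(v,w)$, with $v_n<w_n$. For an $m$-set $a\subset\mathbb N$, let $Z_a$ be the largest value of a cell having one vertex in each interval $((i-1)/p,i/p]$, $i\in a$. Use $v$ if there is no such cell, and then clip the result to $[v_n,w_n]$. Put $Z_a=v_n$ when $|a|<m$.

For fixed $x>v$ and large $p$, the finitely many vertices of cells in $(0,1]$ with values above $x$ lie in distinct intervals. Hence
$$M_n':=\sum_{e\subset[p],\,|e|=m}\delta_{(e/p,\,Z_e)}\to M^f\quad\text{almost surely}.$$

Let $\mathbf a=(a_1,\dots,a_p)$ be iid uniform on $[p^3]$ and independent of $\xi$. Let $M(\xi,\mathbf a)$ be the process with values $T_e=Z_{\{a_i:\,i\in e\}}$. If $\mathbf a'$ is an independent copy of $\mathbf a$, all $2p$ entries are distinct with probability at least $1-2/p$. Given distinct entries, $M(\xi,\mathbf a)$ and $M(\xi,\mathbf a')$ are independent copies of $M_n'$. So, for measurable $h$ with values in $[0,1]$,
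$$\mathbb E\Big(\mathbb E\big[h(M(\xi,\mathbf a))\mid\xi\big]-\mathbb Eh(M_n')\Big)^2\le\frac2p.$$

Take a countable convergence-determining family $(h_j)$ of continuous $[0,1]$-valued functions, and sum these bounds with weights $2^{-j}$. For each $n$ there is a deterministic realization $\xi_n$ with
$$\sum_j2^{-j}\big(\mathbb Eh_j(M(\xi_n,\mathbf a))-\mathbb Eh_j(M_n')\big)^2\le\frac2p.$$
Thus $M(\xi_n,\mathbf a)\Rightarrow M^f$. This process comes from a deterministic symmetric kernel of the iid variables $a_i$. If the law of $X_i$ is atomless, we can realize $a_i$ as a function of $X_i$. ∎

## 5. Proof of Theorem 1

We first show that a cascade with intersecting cells cannot have a Poisson count.

**Lemma 9.** If the number $W$ of points of $M^f$ above $x$ is Poisson distributed, then the corresponding cells are almost surely pairwise disjoint.

*Proof.* Work inside $(0,1]$. Call a cell with parent $\emptyset$ a *root*. The labelled roots form a Poisson process $\mathcal R$ with a diffuse $\sigma$-finite intensity $\rho$.

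By induction over the stages, every cell containing a point $t$ contains the cell in which $t$ was born. Also, every nonempty cell contains a root, since a minimal nonempty subcell is one. Consequently, two intersecting cells contain a common root, and a root that meets a cell is contained in it.

For a finite set $R$ of roots, let $W_R$ count the cells with value above $x$ whose set of contained roots is exactly $R$. The cells containing no root outside $R$ are precisely those generated from $R$ by unions and by births from nonempty parents. So the conditional law of $W_R$ given $\mathcal R$ depends only on the labelled set $R$. Moreover, the variables $W_{\{b\}}$, $b\in\mathcal R$, are conditionally independent.

Put $Q(R)=\mathbb P(W_R>0\mid\mathcal R)$. Suppose that, for some $r\ge2$, $Q$ is not $\rho^r$-almost everywhere zero. Choose a set $K$ with $0<\rho(K)<\infty$ such that $Q$ has average $a>0$ on $K^r$.

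Given that $K$ contains exactly $s\ge r$ roots, the proportion of their $r$-subsets $R$ with $W_R>0$ has mean $a$. It is therefore at least $a/2$ with probability at least $a/2$. Thus
$$\mathbb P\Big(W\ge\frac a2\binom sr\Big)\ge\frac a2\exp(-\rho(K))\frac{\rho(K)^s}{s!}=\exp(-O(s\log s)).$$
Since $r\ge2$, this forces $\mathbb E\exp(W)=\infty$, which is impossible for a Poisson variable.

Hence almost surely $W_R=0$ whenever $|R|\ge2$, and $W=\sum_{b\in\mathcal R}W_{\{b\}}$. By the marking theorem, the numbers of roots with $W_{\{b\}}=k$, for $k\ge1$, are independent Poisson variables. Their means $\nu_k$ are summable because $W<\infty$. Therefore
$$\log\mathbb Ez^W=\sum_{k\ge1}\nu_k(z^k-1),\qquad0<z\le1.$$
The left side is affine in $z$, so $\nu_k=0$ for $k\ge2$. No two counted cells share a root, and so no two intersect. ∎

**(a) ⇒ (b).** At a level $x$, the set $[0,1]^m\times(x,w]$ is a relatively compact continuity set for $\Pi_\mu$.

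**(b) ⇒ (c).** The assertion about the maximum is immediate. By Theorem 3, every subsequence has a further subsequence converging to some $M^f$. For all but countably many $x$, the count of $M^f$ above $x$ is Poisson. Lemma 9 and (10) give $\mathbb P(O_n(x))\to0$ along that subsequence. Since $O_n(x)$ decreases in $x$, this holds for every $x$. The original subsequence was arbitrary, so (c) follows.

**(c) ⇒ (d).** Let $\gamma_n(x)$ be the probability that two distinct exceedances of $x$ in $[2p]$ intersect. The covering fact with $r=2m-1$ gives $\gamma_n(x)\to0$ for every $x$. Choose $x_n\downarrow v$ so slowly that $\gamma_n:=\gamma_n(x_n)\to0$, and put $\epsilon_n=\sqrt{\gamma_n}+1/n$.

Let $A=\{g_n>x_n\}$, define $q$ by (3), and let $B=\{y\in A:q(y)\le\epsilon_n\}$. Set $\tilde g_n=x_n$ on $A\setminus B$, and $\tilde g_n=g_n$ elsewhere.

If $X_e\in A\setminus B$ for some $e\subset[p]$, then the next $p$ observations create an exceedance intersecting $e$ with conditional probability greater than $\epsilon_n$. Hence
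$$\mathbb P\big(\tilde g_n(X_e)\ne T_e\text{ for some }e\subset[p]\big)\le\gamma_n/\epsilon_n\to0.\tag{11}$$

We claim that $\bar d_l:=\sup_yd_l^B(y)\to0$ for $1\le l<m$, and prove this by downward induction on $l$. Fix $y\in\mathbb X^l$, and let $V$ count the $(m-l)$-sets $H\subset[p]$ with $(y,X_H)\in B$. If $y$ extends to a tuple in $B$, then $\mathbb P(V>0)\le\epsilon_n$ by the definition of $B$. Otherwise $V=0$.

Sorting pairs of sets $H$ by the size of their intersection gives
$$\mathbb EV^2\le(\mathbb EV)^2+\mathbb EV\Big(1+2^m\sum_{l<j<m}\bar d_j\Big)\le(\mathbb EV)^2+2\,\mathbb EV\tag{12}$$
for large $n$, uniformly in $y$. By Cauchy–Schwarz, $\epsilon_n\ge\mathbb EV/(\mathbb EV+2)$. Since $\mathbb EV=\binom p{m-l}p^{l-m}d_l^B(y)$, the claim follows.

Fix a level $x$, and mark quantities for $\tilde g_n$ with a tilde. For large $n$, we have $\{\tilde g_n>x\}\subset B$. The computation (12) with $l=0$ gives $\operatorname{Var}\tilde W_n(x)\le2\tilde\lambda_n(x)$. By Chebyshev's inequality,
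$$\tilde\lambda_n(x)\,\mathbb P(\tilde W_n(x)=0)\le2.$$
By (c) and (11), this probability tends to $\exp(-\mu(x))>0$. So $\tilde\lambda_n(x)$ is bounded, and (1) gives
$$\tilde r_n(x)\le C\,\tilde\lambda_n(x)\sum_l\bar d_l\to0.$$
This is (A2). Since $\tilde\Delta_n\le\tilde r_n$, Theorem 2 gives $\mathbb P(\tilde W_n(x)=0)-\exp(-\tilde\lambda_n(x))\to0$. Thus $\tilde\lambda_n(x)\to\mu(x)$, which is (A1).

**(d) ⇒ (a).** By Theorem 2, the process built from $\tilde g_n$ converges to $\Pi_\mu$. It equals $M_n$ with probability tending to one. ∎

## References

1. R. Arratia, L. Goldstein, L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method, *Ann. Probab.* 17 (1989), 9–25.
2. T. Austin, On exchangeable random variables and the statistics of large graphs and hypergraphs, *Probab. Surv.* 5 (2008), 80–145.
3. A. D. Barbour, G. K. Eagleson, Poisson convergence for dissociated statistics, *J. Roy. Statist. Soc. B* 46 (1984), 397–402.
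4. B. B. Bhattacharya, S. Mukherjee, S. Mukherjee, Asymptotic distribution of Bernoulli quadratic forms, arXiv:1912.12276.
5. C. Borgs, J. T. Chayes, H. Cohn, V. Veitch, Sampling perspectives on sparse exchangeable graphs, arXiv:1708.03237.
6. L. Decreusefond, M. Schulte, C. Thäle, Functional Poisson approximation in Kantorovich–Rubinstein distance with applications to U-statistics and stochastic geometry, *Ann. Probab.* 44 (2016), 2147–2197.
7. J. Heiny, T. Jiang, T. Pham, Y. Qi, Maximum of sparsely equicorrelated Gaussian fields and applications, arXiv:2603.05306.
8. J. Heiny, C. Kleemann, Point process convergence for symmetric functions of high-dimensional random vectors, arXiv:2303.15804.
9. O. Kallenberg, Exchangeable random measures in the plane, *J. Theoret. Probab.* 3 (1990), 81–136.
10. O. Kallenberg, *Probabilistic Symmetries and Invariance Principles*, Springer, 2005.
11. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
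12. F. Pianoforte, M. Schulte, Poisson approximation with applications to stochastic geometry, arXiv:2104.02528.
13. B. Silverman, T. Brown, Short distances, flat triangles and Poisson limits, *J. Appl. Probab.* 15 (1978), 815–825.
14. V. Veitch, D. M. Roy, The class of random graphs arising from exchangeable random measures, arXiv:1512.03099.
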